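\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Eigenfunctions for the Dyson model in any nonzero field]
{A short proof of the eigenfunction theorem for the Dyson model in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhmudov \cite{M1} showed that, for $\alpha\in(\frac32,2]$ and for strong fields or high temperatures, the transfer operator of the Dyson model in a field has an integrable principal eigenfunction but no continuous one.

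\noindent
We deduce this theorem from a single finite-volume estimate, which follows in a few lines from the Griffiths and GHS inequalities. The argument works at every temperature and for every nonzero field, as conjectured in \cite{M1}.
\end{abstract}
\maketitle

\section{Introduction}

Equilibrium states are the invariant measures that link ergodic theory to statistical mechanics. Let $E=\{\pm1\}$, let $S$ be the left shift on $X_+=E^{\Z_+}$, and let $\phi\in C(X_+)$. An $S$-invariant probability measure $\tau$ is an \emph{equilibrium state} for $\phi$ if it maximises $\mathfrak h(\tau)+\int\phi\,d\tau$, where $\mathfrak h$ is the entropy. The maximum is the pressure $P(\phi)$.

These measures are usually studied by means of the transfer operator
\[
\La_\phi u(x)=\sum_{a\in E}e^{\phi(ax)}u(ax),\qquad x\in X_+,
\]
whose spectral radius on $C(X_+)$ is $\lambda=e^{P(\phi)}$. There is always an \emph{eigenprobability}, that is, a probability measure $\nu$ with $\La_\phi^*\nu=\lambda\nu$. A \emph{principal eigenfunction}, that is, a nonzero solution of $\La_\phi u=\lambda u$, is harder to obtain. The theorems of Ruelle and Walters \cite{Ruelle,Walters75} give a continuous one when $\phi$ has summable variations. For $\alpha\le2$ and $\beta>0$ they do not apply to the \emph{Dyson potential}
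\begin{equation}\label{eq:phi}
\phi(x)=hx_0+\sum_{k=1}^\infty J(k)\,x_0x_k,\qquad J(k)=\beta k^{-\alpha},
\end{equation}
where $\alpha>1$, $\beta\ge0$ and $h\in\R$. In zero field the following is known, with $\beta_c$ denoting the critical inverse temperature.

\begin{thm}[\cite{EFMV,JOP,M2}]
Let $h=0$ and $\beta<\beta_c$. Then $\La_\phi$ has a principal eigenfunction in $L^1(\nu)$, and it has a positive continuous one if $\alpha>\frac32$.
\end{thm}

Nonzero fields were treated by Makhmudov \cite[Theorem A]{M1}. He proved the theorem below under Dobrushin's uniqueness condition, in particular for $|h|>2\beta\zeta(\alpha)+\log4\beta\zeta(\alpha)$, and conjectured that $h\ne0$ suffices. His proof adds the bonds between the two half-lines one at a time. It controls the resulting measures by Gaussian concentration, Dobrushin's comparison theorem, F\"ollmer's covariance bound and Jaffard's theorem on inverse matrices. We give a short proof that uses none of these tools and needs no restriction on the size of the field.

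\begin{thmA}
Let $\phi$ be the Dyson potential with $\alpha\in(\frac32,2]$, $\beta\geq0$ and $h\ne0$.
\begin{itemize}
\item[(i)] There is exactly one equilibrium state $\mu_+$ for $\phi$, and exactly one eigenprobability $\nu$ of $\La_\phi^*$.
\item[(ii)] The measures $\mu_+$ and $\nu$ are equivalent, and $f=d\mu_+/d\nu\in L^1(\nu)$ satisfies $\La_\phi f=\lambda f$ almost everywhere.
\item[(iii)] If $\beta>0$, then $\La_\phi$ has no continuous principal eigenfunction, and $f$ has no continuous version.
\end{itemize}
\end{thmA}

\begin{remark}
\begin{itemize}
\item[(i)] The condition $\beta>0$ in (iii) is necessary, and has to be understood in \cite{M1} as well: for $\beta=0$ the constant function is a principal eigenfunction.
\item[(ii)] The idea of the proof is the following. On a finite interval, $\mu_+$ and $\nu$ are mixtures of one and the same Ising model, perturbed by boundary fields. For $\alpha>\frac32$ these fields are bounded in $\ell^2$. Lemma \ref{lem:main} shows that such a field changes the free energy by a linear term and a bounded error. The linear terms cancel when two boundary conditions are compared, which gives (i) and (ii). For $\alpha\le2$ the linear term itself is unbounded, which gives (iii).
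\item[(iii)] Several ideas come from earlier work. Bricmont, Lebowitz and Pfister \cite{BLP} derived equivalence, and then uniqueness, of Gibbs measures from a uniform bound on the boundary energy. Proposition \ref{prop:compare} is a second-moment version of their argument. Exponential moments of boundary fields are central in \cite{JOP}, and concentration bounds in \cite{EFMV,M1}. The elementary arguments that an invariant density is an eigenfunction, and that a continuous nonnegative eigenfunction has no zeros, are as in \cite{JOP}. Inequality \eqref{eq:row} is a standard consequence of GHS. For a single spin, the upper bound in Lemma \ref{lem:main} is a form of the Kearns--Saul inequality \cite{KS}, and the concavity behind it is that of $t\mapsto\log\cosh\sqrt t$, used in \cite{JJ}.
\end{itemize}
\end{remark}

Section \ref{sec:spec} describes eigenprobabilities and equilibrium states in terms of boundary fields. Section \ref{sec:GHS} contains the finite-volume estimate, and Section \ref{sec:compare} turns it into a comparison of measures on $X_+$. Theorem A is proved in Section \ref{sec:proof}.

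\section{Specifications and boundary fields}\label{sec:spec}

From now on $\phi$ is given by \eqref{eq:phi}, $\alpha\in(\frac32,2]$ and $\La=\La_\phi$. The flip $x\mapsto-x$ commutes with $S$ and replaces $h$ by $-h$, so \emph{we assume that $h>0$}.

For $n\ge1$ and $g=(g_0,\dots,g_{n-1})\in\R^n$ put
\[
w_n(\sigma,g)=\exp\Big(\sum_{0\le i<j<n}J(j-i)\sigma_i\sigma_j+g\cdot\sigma\Big),
\qquad
Z_n(g)=\sum_{\sigma\in E^n}w_n(\sigma,g).
\]
Let $\bh=(h,\dots,h)$. The Ising measure on $E^n$ with \emph{boundary field} $b\in\R^n$ is
\[
\pi_n^b(\sigma)=w_n(\sigma,\bh+b)/Z_n(\bh+b).
\]
The size of the boundary fields is governed by the tails $r_k=\sum_{l\ge k}J(l)$, $k\geq 1$. Comparison with an integral gives
$\frac{\beta}{\alpha-1}k^{1-\alpha}\le r_k\le\frac{\alpha\beta}{\alpha-1}k^{1-\alpha}$. Since $\frac32<\alpha\le2$,
\begin{equation}\label{eq:tails}
R:=2\Big(\sum_{k\ge1}r_k^2\Big)^{1/2}<\infty,
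\qquad\text{and}\qquad
\sum_{k\ge1}r_k=\infty\quad\text{if }\beta>0.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm.

The Dyson interaction on $E^\Z$ consists of the terms $\Phi_{\{i\}}(\omega)=-h\omega_i$ and $\Phi_{\{i,j\}}(\omega)=-J(|i-j|)\omega_i\omega_j$. Under a Gibbs measure for $\Phi$, by definition, the conditional law of $(\omega_0,\dots,\omega_{n-1})$ given all the other spins is $\pi_n^b$, where
\begin{equation}\label{eq:DLR}
b_i=\sum_{k\notin[0,n-1]}J(|k-i|)\,\omega_k .
\end{equation}
Here $|b_i|\le r_{i+1}+r_{n-i}$, and hence $\|b\|\le R$.

We use two classical facts. The first holds for every continuous potential on $X_+$, and the second for every absolutely summable translation-invariant interaction.
\begin{itemize}
\item[(F1)] There is an eigenprobability of $\La^*$, and there is an ergodic equilibrium state for $\phi$. See \cite{Walters01} and \cite[Theorem 9.13]{WaltersBook}.
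\item[(F2)] (Variational principle, \cite{LR}, \cite[Theorem 15.39]{Georgii}.) A translation-invariant probability measure on $E^\Z$ that maximises entropy minus mean energy is a Gibbs measure.
\end{itemize}

\begin{defin}
A probability measure $\rho$ on $X_+$ is \emph{admissible} if, for every $n$, the law of $(x_0,\dots,x_{n-1})$ under $\rho$ is a mixture of measures $\pi_n^b$ with $\|b\|\le R$.
\end{defin}

An admissible measure gives positive mass to every cylinder, so it has full support.

\begin{lem}\label{lem:adm}
All equilibrium states and all eigenprobabilities are admissible.
\end{lem}

\begin{proof}
Every invariant measure $\tau$ on $X_+$ extends uniquely to an invariant measure on $E^\Z$. The extension has the same entropy, and its mean energy is $-\int\phi\,d\tau$. By (F2), the extension of an equilibrium state is Gibbs for $\Phi$, and admissibility follows from \eqref{eq:DLR}.

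For $x\in X_+$ define $b^x\in\R^n$ by $b^x_i=\sum_{k\ge0}J(n-i+k)x_k$. Then $|b^x_i|\le r_{n-i}$, so $\|b^x\|\le R$. For $\sigma\in E^n$ we have $\exp\sum_{i<n}\phi(S^i(\sigma x))=w_n(\sigma,\bh+b^x)$. Writing $[\sigma]$ for the cylinder of $\sigma$, we obtain
\begin{equation}\label{eq:Ln}
\La^n\one(x)=Z_n(\bh+b^x),
\qquad
\La^n\one_{[\sigma]}(x)=\pi_n^{b^x}(\sigma)\,\La^n\one(x).
\end{equation}
An eigenprobability $\nu$ therefore satisfies
\[
\nu([\sigma])=\lambda^{-n}\int\La^n\one_{[\sigma]}\,d\nu
=\int\pi_n^{b^x}(\sigma)\;\lambda^{-n}\La^n\one(x)\,\nu(dx).
\]
This is a mixture, because $\lambda^{-n}\La^n\one\,d\nu$ is a probability measure.
\end{proof}

\section{The GHS inequality and its corollary}\label{sec:GHS}

Fix $n$ and let $F=\log Z_n$. The derivatives $m_i(g)=\partial_iF(g)$ and $C_{ij}(g)=\partial_i\partial_jF(g)$ are the means and covariances of the spins in the field $g$. Thus $F$ is convex, $|m_i|\le1$ and $C_{ii}=1-m_i^2$. By symmetry, $m_i(0)=0$. The following inequalities hold for every finite Ising model with nonnegative pair couplings.

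\begin{thm}[Griffiths \cite{Griffiths}; Griffiths--Hurst--Sherman \cite{GHS}, see also \cite{Lebowitz}]\label{thm:GHS}
For $g\in[0,\infty)^n$ and all $i,j,k$, not necessarily distinct,
\[
\partial_i\partial_jF(g)\ge0
\qquad\text{and}\qquad
\partial_i\partial_j\partial_kF(g)\le0 .
\]
\end{thm}

The next lemma is the only estimate that we need. Its constants do not depend on $n$.

\begin{lem}\label{lem:main}
Let $m=\nabla F(\bh)$ and $M(b)=F(\bh+b)-F(\bh)-m\cdot b$. Then
\[
m_i\ge\frac h{1+h}\quad\text{for all }i,
\qquad\text{and}\qquad
0\le M(b)\le\frac{\|b\|^2}{2h}\quad\text{for all }b\in\R^n .
\]
\end{lem}

\begin{proof}
Let $g\in[0,\infty)^n$. By the GHS inequality, $C_{ij}(tg)$ is nonincreasing in $t\ge0$. Hence
\begin{equation}\label{eq:row}
m_i(g)=\int_0^1\sum_jC_{ij}(tg)\,g_j\,dt\ \ge\ \sum_jC_{ij}(g)\,g_j .
\end{equation}
For $g=\bh$, since $C_{ij}\ge0$, this gives $m_i\ge h(1-m_i^2)$. So $0\le m_i\le1$, and then $m_i\ge h(1-m_i)$, which is the first claim. The bound $M\ge0$ is the convexity of $F$.

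For the upper bound we interpolate the \emph{squares} of the fields. Put
\[
g_i(t)=\sqrt{(1-t)h^2+t(h+b_i)^2},\qquad 0\le t\le1 .
\]
For $t<1$ we have $g_i>0$, and we set $v_i=g_i'/g_i$. Since $(g_i^2)''=0$, we have $g_i''=-g_iv_i^2$. Therefore, with $C_{ij}$ and $m_i$ evaluated at $g(t)$,
\[
\frac{d^2}{dt^2}F(g(t))
=\sum_{i,j}C_{ij}\,g_ig_j\,v_iv_j-\sum_im_i\,g_iv_i^2
\le\sum_ig_iv_i^2\Big(\sum_jC_{ij}\,g_j-m_i\Big)\le0 .
\]
The first inequality uses $C_{ij}=C_{ji}\ge0$ and $v_iv_j\le\frac12(v_i^2+v_j^2)$, and the second is \eqref{eq:row}. Thus the continuous function $F(g(t))$ is concave on $[0,1]$ and lies below its tangent at $t=0$. As $g_i'(0)=b_i+b_i^2/(2h)$ and $m_i\le1$,
\[
F(g(1))\le F(\bh)+m\cdot b+\frac{\|b\|^2}{2h}.
\]
Finally, $Z_n(g)$ is a power series in $g$ with nonnegative coefficients, because $J\geq0$ and every monomial in the spins sums over $E^n$ to $0$ or $2^n$. Since $g_i(1)=|h+b_i|$, it follows that $F(\bh+b)\le F(g(1))$.
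\end{proof}

\section{Comparison of admissible measures}\label{sec:compare}

\begin{prop}\label{prop:compare}
Let $K=e^{5R^2/h}$. Any two admissible measures $\rho,\rho'$ satisfy
\begin{equation}\label{eq:compare}
\rho(A)^2\le K\rho'(A)\qquad\text{for all Borel sets }A\subset X_+ .
\end{equation}
In particular, all admissible measures are equivalent.
\end{prop}

\begin{proof}
Fix $n$. By the definition of $M$, for every $b\in\R^n$,
\[
\pi_n^b(\sigma)=\pi_n^0(\sigma)\,e^{b\cdot(\sigma-m)-M(b)} .
\]
If $\|b\|,\|c\|\le R$, then Lemma \ref{lem:main} gives
\[
\sum_{\sigma\in E^n}\frac{\pi_n^b(\sigma)^2}{\pi_n^c(\sigma)}
=e^{M(2b-c)-2M(b)+M(c)}\le e^{(9R^2+R^2)/(2h)}=K .
\]
By the Cauchy--Schwarz inequality, $\pi_n^b(A)^2\le K\pi_n^c(A)$ for every $A\subset E^n$. Hence, if $A\subset X_+$ depends only on the first $n$ coordinates,
\[
\rho(A)^2\le\sup_{\|b\|\le R}\pi_n^b(A)^2\le K\inf_{\|c\|\le R}\pi_n^c(A)\le K\rho'(A).
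\]
As $n$ varies, these sets form an algebra that generates the Borel sets. The sets satisfying \eqref{eq:compare} form a monotone class, so they include all Borel sets.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

By Lemma \ref{lem:adm} and Proposition \ref{prop:compare}, \emph{all equilibrium states and all eigenprobabilities are equivalent to one another and have full support}. By (F1), we may fix an ergodic equilibrium state $\mu_+$ and an eigenprobability $\nu$.

\medskip
\noindent\textbf{Part (i):}
An invariant probability measure that is absolutely continuous with respect to an ergodic one is equal to it. So $\mu_+$ is the only equilibrium state.

Suppose that $\nu'\ne\nu$ is another eigenprobability, and let $\nu-\nu'=\tau_1-\tau_2$ be the Jordan decomposition. Both $\tau_1$ and $\tau_2$ are nonzero, and they are carried by complementary Borel sets $B_1$ and $B_2$. Since $\La\one_{S^{-1}B}=\one_B\,\La\one$ for every set $B$, the positive measure $\La^*\tau_i$ is carried by $S^{-1}B_i$. Thus $\La^*\tau_1-\La^*\tau_2$ and $\lambda\tau_1-\lambda\tau_2$ are both Jordan decompositions of $\lambda(\nu-\nu')$, and so $\La^*\tau_i=\lambda\tau_i$. Normalising $\tau_1$ and $\tau_2$ gives two mutually singular eigenprobabilities, which is impossible.

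\medskip
\noindent\textbf{Part (ii):}
We already know that $\mu_+$ and $\nu$ are equivalent. Let $f=d\mu_+/d\nu$. The identity $\int\La u\,d\nu=\lambda\int u\,d\nu$ extends from continuous to nonnegative Borel functions $u$, so $\La$ acts on $L^1(\nu)$. For every Borel set $A$,
\[
\int_A\La f\,d\nu=\int\La(f\one_{S^{-1}A})\,d\nu
=\lambda\mu_+(S^{-1}A)=\lambda\mu_+(A)=\lambda\int_Af\,d\nu .
\]
Hence $\La f=\lambda f$ almost everywhere.

\medskip
\noindent\textbf{Part (iii):}
Let $\beta>0$, and suppose that $\La u=\lambda u$ for a nonzero continuous function $u$, real or complex. The function $\La|u|-\lambda|u|$ is continuous and nonnegative, and its $\nu$-integral is zero. Since $\nu$ has full support, $\La|u|=\lambda|u|$. If $u(x)=0$ for some $x$, then $\La^n|u|(x)=0$ for all $n$, so $u$ vanishes on the dense set $\bigcup_nS^{-n}\{x\}$. This is impossible, and therefore $Q=\max|u|/\min|u|$ is finite. Applying $\lambda^{-n}\La^n$ to the inequalities $\min|u|\le|u|\le\max|u|$ gives
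\begin{equation}\label{eq:bounded}
Q^{-1}\le\lambda^{-n}\La^n\one\le Q\qquad\text{for all }n .
\end{equation}

Now let $x^\pm$ be the constant configurations $(\pm1,\pm1,\dots)$. Their boundary fields are $b^{x^\pm}=\pm b$, where $b=(r_n,\dots,r_1)$. By \eqref{eq:Ln} and Lemma \ref{lem:main},
\[
\log\frac{\La^n\one(x^+)}{\La^n\one(x^-)}
=2\,m\cdot b+M(b)-M(-b)
\ge\frac{2h}{1+h}\sum_{k=1}^nr_k-\frac{R^2}{2h}.
\]
By \eqref{eq:tails}, the right-hand side tends to infinity with $n$. This contradicts \eqref{eq:bounded}, so there is no continuous principal eigenfunction.

A continuous version of $f$ would be nonzero. By Part (ii) and the full support of $\nu$, it would satisfy $\La f=\lambda f$ at every point. Hence no such version exists. \qed

\end{document}
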